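\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{An elementary approach to the periodic\\ Schr\"odinger-Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two results of Farah and Pastor on the periodic Schr\"odinger-Boussinesq system: global well-posedness in $H^s\times H^s\times H^{s-1}$ for all $s\ge0$, and orbital stability of the cnoidal waves. Their exponential growth bound is improved to a polynomial one for $s=0$. For $s>0$ we show that it is false with a constant depending only on the norms of the data.
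\end{abstract}

\section{Introduction}

The subject of this note is the initial value problem
\begin{equation}\label{SB}
\left\{\begin{array}{l}
iu_t+u_{xx}=\alpha vu,\\
v_{tt}-v_{xx}+v_{xxxx}=\beta(|u|^2)_{xx},\\
u(0)=u_0,\quad v(0)=v_0,\quad v_t(0)=(v_1)_x,
\end{array}\right.
\end{equation}
on the circle $\T=\R/L\mathbb Z$, with $\alpha,\beta\in\R$. It couples a complex short wave $u$ to a real long wave $v$, and comes from plasma physics \cite{M} and the theory of diatomic lattices \cite{YS}.

On the line, well-posedness was studied by Linares and Navas \cite{LN} and by Farah \cite{F}. The periodic problem was solved by Farah and Pastor \cite{FP}, who worked in the spaces of Bourgain \cite{B} and of Fang and Grillakis \cite{FG}. Up to equivalence, the norms of these spaces are
\begin{align*}
\|f\|_{X^S_{s,b}}&=\|\langle n\rangle^s\langle\tau+\xi^2\rangle^b\widetilde f\|_{\ell^2_nL^2_\tau},&
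\|f\|_{X^B_{s,b}}&=\|\langle n\rangle^s\langle|\tau|-\xi^2\rangle^b\widetilde f\|_{\ell^2_nL^2_\tau},
\end{align*}
where $\xi=2\pi n/L$, $\langle a\rangle=1+|a|$, and $\widetilde f$ is the space-time Fourier transform. A superscript $[0,T]$ denotes restriction in time. The proof in \cite{FP} combines linear estimates in these spaces, two families of bilinear estimates, and the doubling scheme of Colliander, Holmer and Tzirakis \cite{CHT}. As in \cite{FP}, put
\begin{align*}
\|v_0,v_1\|^2_{\fB^s}&=\|v_0\|_{H^s}^2+\|v_1\|_{H^{s-1}}^2,\\
\|v(t)\|_{\fB^s}^2&=\|v(t)\|^2_{H^s}+\|(-\Delta)^{-1/2}v_t(t)\|^2_{H^{s-1}}.
\end{align*}
Our first theorem contains the well-posedness statements of \cite[Theorems 1.2 and 1.5]{FP}. A solution is a pair $u,v\in C([0,T];L^2)$ that satisfies \eqref{SB} in the sense of distributions.

\begin{theo}\label{t1}
Let $s\ge0$ and $(u_0,v_0,v_1)\in H^s\times H^s\times H^{s-1}$. Then \eqref{SB} has a global solution with the following properties, for every $T>0$.
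\begin{enumerate}
\item[(i)] $(u,v,v_t)\in C([0,T];H^s\times H^s\times H^{s-2})$, and the map from the data to this space is Lipschitz on bounded sets.
\item[(ii)] The solution is unique among those with $u,v\in L^4([0,T]\times\T)$.
\item[(iii)] It belongs to $X^{S,[0,T]}_{s,1}\times X^{B,[0,T]}_{s,1}$, and is unique in $X^{S,[0,T]}_{s,b}\times X^{B,[0,T]}_{s,b}$ for each $b\in(1/2,1]$.
\item[(iv)] $\|u(t)\|_{L^2}=\|u_0\|_{L^2}=:m$ and, with $C=C(\alpha,\beta,L)$,
\begin{equation}\label{poly}
\|v(t)\|_{\fB^0}\le C\|v_0,v_1\|_{\fB^0}+Cm\big(1+(1+m^2)t\big)^{3/2}.
\end{equation}
\end{enumerate}
\end{theo}

The proof rests on Zygmund's $L^4$ inequality \cite{Z} on short time intervals, which we reprove in a few lines. Both unknowns obey this inequality, so both nonlinearities are square integrable in space-time. The Duhamel terms can then be handled by Minkowski's inequality alone. Global existence comes from a single inequality that is sublinear in the norm to be bounded. No inhomogeneous Strichartz estimate, time cutoff or doubling scheme is needed. Bourgain spaces appear only in order to compare solution classes in (iii).

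We take from \cite{CHT} the idea of globalizing with the mass of $u$ alone. That paper also treats the Klein-Gordon-Schr\"odinger system on $\R^3$ with Strichartz norms only. The reduction of the Boussinesq equation to a Schr\"odinger equation is that of Kishimoto and Tsugawa \cite{KT}; see \cite{K} for the circle. The short-time gain in Zygmund's inequality is known, and is implicit in Bourgain's $L^4$ estimate \cite{B}.

One clause of \cite[Theorem 1.5]{FP} has to be corrected. That theorem also asserts, without specifying what the constant depends on, that
\begin{equation}\label{exp}
\|v(t)\|_{\fB^s}\lesssim e^{(\ln2)\|u_0\|_{H^s}^2t}\max\{\|v_0,v_1\|_{\fB^s},\|u_0\|_{H^s}\}.
\end{equation}
The argument there concerns only $s=0$, and yields a doubling time comparable to $(1+m^2)^{-1}$, hence a factor $e^{C(1+m^2)t}$. The polynomial bound \eqref{poly} improves on this. For $m>0$ it also implies \eqref{exp} at $s=0$, with constant $C(1+m^{-2})^{3/2}$; we do not claim uniformity as $m\to0$. The case $m=0$ is linear. For $s>0$, no constant depending only on $s,\alpha,\beta,L$ and the norms in \eqref{exp} can work in general.

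\begin{theo}\label{t2}
Let $s>0$, $L=2\pi$, $\alpha=1$ and $\beta=-1$. Let $(u_n,v_n)$ be the solution with data $(\frac12,\langle n\rangle^{-s}\cos nx,0)$. Then, for every $t\in8\pi\mathbb N$,
\[
\liminf_{n\to\infty}\|v_n(t)\|_{H^s}\ge2^{-1/2}\cosh(t/4),
\]
whereas the right side of \eqref{exp} equals $2^{-1/2}\,2^{t/4}$ for all $n\geq1$.
\end{theo}

A valid bound for $s>0$ is given in Remark \ref{rHs}.

We turn to stability, and take $\alpha=\beta=-1$. If $\psi$ solves
\begin{equation}\label{ode}
\psi''-\psi+\psi^2=0,
\end{equation}
then $(e^{it}\psi,\psi)$ solves the system. The nonconstant periodic solutions of \eqref{ode} are the cnoidal waves. As in the Hamiltonian formulation of \cite{FP}, the state is $(u,v,w)$, where $w_x=v_t$ and $w$ has the same mean as $v_1$. The energy space is $X=H^1\times H^1\times L^2$. The next result is \cite[Theorem 1.6]{FP}.

\begin{theo}\label{t3}
Let $\alpha=\beta=-1$, and let $\psi$ be a nonconstant solution of \eqref{ode} with fundamental period $L$. For every $\varepsilon>0$ there is $\delta>0$ such that $\|(u_0,v_0,v_1)-(\psi,\psi,0)\|_X<\delta$ implies
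\[
\sup_{t\ge0}\ \inf_{\theta,y\in\R}\big\|(u,v,w)(t)-(e^{i\theta}\psi(\cdot+y),\psi(\cdot+y),0)\big\|_X<\varepsilon.
\]
\end{theo}

Stability of solitary waves on the line is studied in \cite{H,MX}. The periodic proof in \cite{FP} invokes the theory of Grillakis, Shatah and Strauss \cite{GSS}, spectral results of Angulo and Linares \cite{AL}, and a computation with elliptic integrals. It checks the slope condition along a curve of solutions of $\psi''-\omega\psi+\psi^2=0$. Such a curve gives standing waves of the system only at $\omega=1$, so a further argument is required.

We work at $\omega=1$ throughout, with the classical Lyapunov method \cite{W,GSS}. The elliptic integrals are replaced by two integrals of one Wronskian and the Cauchy-Schwarz inequality. The resulting estimate is strong enough to control the coupling. The Lam\'e eigenfunctions in Lemma \ref{lspec} are classical. Decoupling the linearized operator by a constant change of unknowns is a familiar device for quadratic systems (compare \cite{AL,Lo}), and so is testing the scalar operator against $1$ and $\psi$ (compare \cite{BJK}).

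Section 2 rewrites the system and Section 3 contains the estimates. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 4, 5 and 6, respectively.

\section{Notations and Preliminaries}

Integrals over $\T$ are taken with respect to $dx/L$, so that $\int1=1$ and $\|f\|_{H^s}=\|\langle n\rangle^s\hat f(n)\|_{\ell^2}$. Implicit constants may depend on $\alpha,\beta,L$ and on the Sobolev exponents in use. Put $P=i\partial_t+\partial_x^2$ and $U(t)=e^{it\partial_x^2}$.

Let $\Lambda$, $R$ and $G$ be the Fourier multipliers with symbols
\[
\sqrt{\xi^2+\xi^4},\qquad \sqrt{\xi^2+\xi^4}-\xi^2\in[0,\tfrac12],\qquad \frac{|\xi|}{\sqrt{1+\xi^2}}\in[0,1].
\]
For a solution of \eqref{SB}, $v_t$ has mean zero, and we may set $z=v+i\Lambda^{-1}v_t$. Then $\|z(t)\|_{H^s}\sim\|v(t)\|_{\fB^s}$, and the second equation becomes $iz_t=\Lambda z+\beta G|u|^2$. In particular, with $z_0=z(0)$,
\begin{equation}\label{duh}
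z(t)=e^{-it\Lambda}z_0-i\beta\int_0^te^{-i(t-t')\Lambda}G|u|^2(t')\,dt'.
\end{equation}
For $\bu=(u,z)$, the system reads
\begin{equation}\label{NLS}
P\bu=\cN(\bu):=\big(\alpha u\re z,\ Rz+\beta G|u|^2\big).
\end{equation}
Conversely, a solution of \eqref{NLS} with $z_0=v_0+i\Lambda^{-1}(v_1)_x$ gives a solution of \eqref{SB}, with $v=\re z$ and $v_t=\Lambda\im z$.

For $I=[t_0,t_0+T]$, let $Y^s=Y^s(I)$ be the Hilbert space of functions $f$ with $U(-t)f\in H^1(I;H^s)$, normed by
\[
\|f\|_{Y^s}^2=\|f(t_0)\|_{H^s}^2+T\|Pf\|^2_{L^2(I;H^s)}.
\]
Distinct spatial Fourier modes are orthogonal in $Y^s$. An element of $Y^s$ is recovered from $f(t_0)$ and $Pf$, which may be prescribed freely, by
\begin{equation}\label{rep}
f(t)=U(t-t_0)f(t_0)-i\int_{t_0}^tU(t-t')Pf(t')\,dt'.
\end{equation}
Hence $\|f\|_{C(I;H^s)}\le\sqrt2\|f\|_{Y^s}$.

\section{Bilinear estimates}

\begin{lemm}\label{l4}
If $T\le1$, then $\|f\|_{L^4(I\times\T)}\lesssim T^{1/8}\|f\|_{Y^0}$.
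\end{lemm}

\begin{proof}
By \eqref{rep} and Minkowski's inequality, it suffices to treat $f=U(t)\phi$ with $\|\phi\|_{L^2}=1$. We may assume that $\phi$ is a trigonometric polynomial, with coefficients $c_k$. Put $\kappa=(2\pi/L)^2$. The $n$th Fourier coefficient of $|f(t)|^2$ is
\[
\rho_n(t)=e^{-i\kappa n^2t}\sum_kc_{k+n}\bar c_k\,e^{-2i\kappa nkt},\qquad |\rho_n(t)|\le1.
\]
For $n\ne0$ the sum is a Fourier series in $t$ of period $\pi/(\kappa|n|)$. Covering $I$ by whole periods and applying Parseval's identity,
\[
\int_I|\rho_n|^2\,dt\le\Big(T+\frac{\pi}{\kappa|n|}\Big)\sum_k|c_{k+n}|^2|c_k|^2.
\]
Use this for $|n|>T^{-1/2}$, and $|\rho_n|\le1$ for the other $n$. We get
\[
\|f\|^4_{L^4(I\times\T)}=\sum_n\int_I|\rho_n|^2\,dt\le3T^{1/2}+T+\frac\pi\kappa T^{1/2}.\qedhere
\]
\end{proof}

\begin{lemm}\label{lprod}
If $T\le1$ and $s\ge0$, then
\[
\|fg\|_{L^2(I;H^s)}+\|f\bar g\|_{L^2(I;H^s)}\lesssim T^{1/4}\big(\|f\|_{Y^s}\|g\|_{Y^0}+\|f\|_{Y^0}\|g\|_{Y^s}\big).
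\]
\end{lemm}

\begin{proof}
For $s=0$ this is H\"older's inequality and Lemma \ref{l4}. For $s>0$, let $\Pi_K$ be the projection onto the modes $|n|>K$. Since
$\Pi_{2K}(fg)=\Pi_{2K}\big((\Pi_Kf)g+(f-\Pi_Kf)\Pi_Kg\big)$, the case $s=0$ gives
\[
\|\Pi_{2K}(fg)\|^2_{L^2(I\times\T)}\lesssim T^{1/2}\big(\|\Pi_Kf\|^2_{Y^0}\|g\|^2_{Y^0}+\|f\|^2_{Y^0}\|\Pi_Kg\|^2_{Y^0}\big).
\]
Integrate against $K^{2s-1}dK$ over $(0,\infty)$, using $\int_0^{|n|}K^{2s-1}dK=|n|^{2s}/2s$, and add the estimate for $s=0$. The proof for $f\bar g$ is the same, because $\Pi_K$ commutes with conjugation.
\end{proof}

\section{Global Well-posedness}

\begin{prop}\label{ploc}
For each $s\ge0$ there is $c\in(0,1]$ with the following property. If $\bu_0=(u_0,z_0)\in H^s$, $\|\bu_0\|_{L^2}\le r$ and $T\le c(1+r)^{-4/3}$, then \eqref{NLS} has a solution $\bu\in Y^s(I)$ with $\bu(t_0)=\bu_0$. It satisfies
\[
\|\bu\|_{Y^s}\le2\|\bu_0\|_{H^s},\qquad\|u\|_{Y^0}\le2\|u_0\|_{L^2},
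\]
and the map $\bu_0\mapsto\bu$ is Lipschitz on $H^s$-bounded sets of such data. Moreover, on any compact interval, a solution in $Y^0$ is determined by its initial value.
\end{prop}

\begin{proof}
For $\sigma\in\{0,s\}$ and $\bu,\bu'\in Y^\sigma$, put $M_\sigma=\|\bu\|_{Y^\sigma}+\|\bu'\|_{Y^\sigma}$. Since $R$ and $G$ are bounded on $H^\sigma$, Lemma \ref{lprod} gives
\begin{equation}\label{diff}
\begin{split}
T^{1/2}\|\cN(\bu)-\cN(\bu')\|_{L^2(I;H^\sigma)}\le{}&C(T+T^{3/4}M_0)\|\bu-\bu'\|_{Y^\sigma}\\
&+CT^{3/4}M_\sigma\|\bu-\bu'\|_{Y^0}.
\end{split}
\end{equation}
Choose $c$ so that $C(T+4T^{3/4}r)\le1/4$. Define $\Phi\bu$ by $\Phi\bu(t_0)=\bu_0$ and $P\Phi\bu=\cN(\bu)$. The set
\[
\{\bu:\ \|\bu\|_{Y^\sigma}\le2\|\bu_0\|_{H^\sigma}\text{ for }\sigma=0,s\}
\]
is closed in $Y^0$, by Fatou's lemma. By \eqref{diff} with $\bu'=0$, $\Phi$ maps this set into itself. By \eqref{diff} with $\sigma=0$, it contracts $Y^0$ distances by a factor $1/2$. Its fixed point is the desired solution.

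For two such solutions, \eqref{diff} first gives $\|\bu-\bu'\|_{Y^0}\le2\|\bu_0-\bu_0'\|_{L^2}$, and then $\|\bu-\bu'\|_{Y^s}\lesssim(1+M_s)\|\bu_0-\bu_0'\|_{H^s}$. The first equation in \eqref{NLS} is linear in $u$, so, with $C$ enlarged beforehand if necessary,
\[
\|u\|_{Y^0}\le\|u_0\|_{L^2}+CT^{3/4}\|z\|_{Y^0}\|u\|_{Y^0}\le\|u_0\|_{L^2}+\tfrac12\|u\|_{Y^0}.
\]
Finally, restriction to a subinterval increases the $Y^0$ norm by a factor of at most $\sqrt3$. Uniqueness thus follows from \eqref{diff} with $\sigma=0$, applied on successive short subintervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} (i), (ii) and (iv)]
Let $\bu$ be the maximal $H^s$ solution given by Proposition \ref{ploc}. Since $U(-t)u$ is $H^1$ in time with values in $L^2$, and $v$ is real,
\[
\frac d{dt}\|u\|_{L^2}^2=2\im\int\bar u\,Pu=2\alpha\im\int v|u|^2=0
\]
for almost every $t$. Thus $\|u(t)\|_{L^2}=m$.

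Fix $t>0$ in the interval of existence, and put $r=m+\sup_{[0,t]}\|z\|_{L^2}$. Divide $[0,t]$ into $J=\lceil c^{-1}t(1+r)^{4/3}\rceil$ equal intervals, where $c$ is the constant for $s=0$. On each such interval $I$ we have $\|u\|_{Y^0}\le2m$. Hence, by Lemma \ref{l4},
\[
\int_I\big\||u|^2\big\|_{L^2}\,dt'\le|I|^{1/2}\|u\|_{L^4(I\times\T)}^2\lesssim m^2(t/J)^{3/4}.
\]
Adding these bounds in \eqref{duh},
\begin{align*}
r&\le m+\|z_0\|_{L^2}+Cm^2t^{3/4}J^{1/4}\\
&\le m+\|z_0\|_{L^2}+C'm^2\big(t^{3/4}+t+tr^{1/3}\big).
\end{align*}
Young's inequality absorbs the last term, and leaves
\[
r\lesssim\|z_0\|_{L^2}+m+m^2(t^{3/4}+t)+m^3t^{3/2}.
\]
This implies \eqref{poly}, because $m$ and $m^{4/3}$ are at most $1+m^2$.

The time step in Proposition \ref{ploc} depends only on the $L^2$ norm, so the $H^s$ solution is global. For data in a bounded set, the number of steps needed to cover $[0,T]$ is bounded. This gives the Lipschitz property, and proves (i) and (iv).

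For (ii), take any solution with $u,v\in L^4([0,T]\times\T)$. Then $uv$ and $|u|^2$ are square integrable, and \eqref{duh} gives $z\in C([0,T];L^2)$. Thus $P\bu\in L^2([0,T]\times\T)$, which means that $\bu\in Y^0$. There uniqueness is known.
\end{proof}

\begin{rema}\label{rHs}
By \eqref{poly}, $O((1+t)^3)$ steps cover $[0,t]$. Each step multiplies the $H^s$ norm by at most $2\sqrt2$. Hence $\|\bu(t)\|_{H^s}\le e^{C(1+t)^3}\|\bu_0\|_{H^s}$, where $C$ depends on the data only through $\|\bu_0\|_{L^2}$.
\end{rema}

It remains to compare our solution class with that of \cite{FP}.

\begin{proof}[Proof of Theorem \ref{t1} (iii)]
An element of $H^1([0,T];H^s)$ extends to $H^1(\R;H^s)$, so $u,z\in X^{S,[0,T]}_{s,1}$. Since $\big||\tau|-\xi^2\big|=\min_\pm|\tau\pm\xi^2|$, it follows that $v=(z+\bar z)/2\in X^{B,[0,T]}_{s,1}$.

By (ii), uniqueness follows from Bourgain's embedding of $X^S_{0,b}$ and $X^B_{0,b}$ in $L^4(\R\times\T)$ for $b>3/8$. We deduce this embedding from Lemma \ref{l4}. Suppose that $\widetilde f$ is supported where $|\tau+\xi^2|\le\mu$, with $\mu\ge1$. Apply the lemma on the intervals $t_0+\mu^{-1}[j,j+1]$, sum the squares over $j\in\mathbb Z$, and average over $t_0\in[0,\mu^{-1}]$. With norms taken on $\R\times\T$, this gives
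\begin{equation}\label{mod}
\|f\|_{L^4}^2\lesssim\mu^{-1/4}\big(\mu\|f\|_{L^2}^2+\mu^{-1}\|Pf\|_{L^2}^2\big)\lesssim\mu^{3/4}\|f\|_{L^2}^2.
\end{equation}
Summing over dyadic $\mu$ settles $X^S_{0,b}$. Splitting according to the sign of $\tau$ writes any element of $X^B_{0,b}$ as $f+\bar g$ with $f,g\in X^S_{0,b}$.
\end{proof}

\begin{rema}
The bilinear estimates \cite[Theorems 1.1 and 1.4]{FP} were not used, but they also follow. By \eqref{mod} and H\"older's inequality, $\|f\|_{L^3}\lesssim\mu^{1/4}\|f\|_{L^2}$. So both spaces embed in $L^3$ when $b>1/4$. By H\"older's inequality and duality, a product of two of their elements, conjugated or not, lies in $X^S_{0,-a}\cap X^B_{0,-a}$ for $a>1/4$. The weights for $s>0$ are restored by taking absolute values of the Fourier transforms and using $\langle n\rangle\le\langle k\rangle\langle n-k\rangle$.
\end{rema}

\section{Counterexample to the growth bound}

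\begin{proof}[Proof of Theorem \ref{t2}]
Fix $t\in8\pi\mathbb N$ and put $\epsilon=\langle n\rangle^{-s}$. The data lie within $\epsilon$, in $L^2$, of the stationary solution $\bu_*=(\frac12,0)$ of \eqref{NLS}. By the Lipschitz bound in $Y^0$ and Lemma \ref{l4}, $\bu-\bu_*=O(\epsilon)$ in $L^4([0,t]\times\T)$. Here and below, constants may depend on $t$ but not on $n$. Therefore
\[
P(\bu-\bu_*)=\cN'(\bu_*)(\bu-\bu_*)+O(\epsilon^2)\quad\text{in }L^2([0,t]\times\T).
\]
The real-linear operator $\cN'(\bu_*)$ is bounded on $L^2$. By Gronwall's inequality, $\bu(t)-\bu_*$ differs by $O(\epsilon^2)$ in $L^2$ from the solution of the linearized problem with the same data.

The $u$ and $v$ components of that solution are $\epsilon(p+iq)\cos nx$ and $\epsilon V\cos nx$, where
\[
p'=n^2q,\qquad q'=-n^2p-\tfrac12V,\qquad V''=-(n^4+n^2)V+n^2p.
\]
Thus $y=(p,V)^{\mathsf T}$ satisfies
\[
y''+(n^4+n^2K)y=0,\qquad K=\begin{pmatrix}0&1/2\\-1&1\end{pmatrix},
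\]
with $y(0)=(0,1)^{\mathsf T}$ and $y'(0)=0$. The eigenvalues of $K$ are $\lambda_\pm=(1\pm i)/2$, and
\[
\sqrt{n^4+n^2\lambda_\pm}=n^2+\tfrac14\pm\tfrac i4+O(n^{-2}).
\]
Since $t\in8\pi\mathbb N$, both numbers $\cos\big(t\sqrt{n^4+n^2\lambda_\pm}\big)$ tend to $\cosh(t/4)$. Hence so does $V(t)$. Keeping only the modes $\pm n$ of $v_n(t)$, we obtain $\|v_n(t)\|_{H^s}\ge2^{-1/2}|V(t)|-O(\epsilon)$, and $\epsilon\to0$.
\end{proof}

\section{Stability of periodic traveling waves}

In this section $\alpha=\beta=-1$, and $\langle f,g\rangle=\int fg$ for real functions.

\subsection{The traveling waves}

A nonconstant periodic solution of \eqref{ode} lies inside the homoclinic loop of the phase plane. It satisfies
\begin{equation}\label{first}
\psi'^2=\tfrac23(\psi-\beta_1)(\psi-\beta_2)(\beta_3-\psi),\qquad\beta_1<0<\beta_2<\beta_3,
\end{equation}
with $\beta_1+\beta_2+\beta_3=3/2$. In each fundamental period it rises once from $\beta_2$ to $\beta_3$ and falls back once; in particular $\psi>0$. The period tends to $2\pi$ at the center and to infinity at the loop, so such waves exist for every $L>2\pi$.

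Integrating \eqref{ode} shows that $\int\psi=\int\psi^2$. Put
\[
A=\int\psi=\int\psi^2,\qquad B=\int\psi^{-2}.
\]
As $\psi$ is not constant, the Cauchy-Schwarz inequality gives $A^2<A$ and $AB>1$. Hence also $B>1$.

\subsection{Spectral Analysis}

Let $\cL=-\partial_x^2+1-2\psi$, acting on $L$-periodic functions. We use the oscillation theorem for Hill operators \cite[Theorems 2.3.1 and 3.1.2]{E}. It states that the periodic eigenvalues satisfy $\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\lambda_4<\cdots$, that an eigenfunction for $\lambda_0$ has no zeros, and that a real eigenfunction for $\lambda_{2j-1}$ or $\lambda_{2j}$ has exactly $2j$ zeros in $[0,L)$.

\begin{lemm}\label{lspec}
For $\cL$ we have $\lambda_0<0=\lambda_1<\lambda_2$, and the kernel is spanned by $\psi'$.
\end{lemm}

\begin{proof}
The function $\psi'$ lies in the kernel and has two zeros, so $0\in\{\lambda_1,\lambda_2\}$. Put $y=\psi-\beta_1>0$. By \eqref{first}, $y'^2=y(p+qy-\frac23y^2)$ with $q=1-2\beta_1$. The quadratic factor has distinct real roots, so $q^2+\frac83p>0$. Now $\cL=-\partial_x^2+q-2y$, and differentiation gives
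\[
\cL y^{1/2}=\tfrac34q\,y^{1/2}-\tfrac53\,y^{3/2},\qquad
\cL y^{3/2}=-\tfrac32p\,y^{1/2}-\tfrac54q\,y^{3/2}.
\]
On this invariant plane, $\cL$ has determinant $-\frac{15}{16}(q^2+\frac83p)<0$. So it has a positive eigenvalue with an eigenfunction $y^{1/2}(c_0+c_1y)$. This function has at most two zeros, which forces $\lambda_2>0$ and $\lambda_1=0$.
\end{proof}

\begin{lemm}\label{lkey}
For every real $a\in H^1$,
\[
\langle\cL a,a\rangle+\frac2A\langle a,\psi\rangle^2\ge0,
\]
with equality only if $a\in\R\psi'$.
\end{lemm}

\begin{proof}
Since $\psi\perp\psi'$, there is a smooth periodic $\chi$ with $\cL\chi=\psi$. Put $\eta=\int\chi$. Pairing $\chi$ with $\cL1=1-2\psi$ and with $\cL\psi=-\psi^2$ gives
\begin{equation}\label{pair}
2\langle\chi,\psi\rangle=\eta-A,\qquad\langle\chi,\psi^2\rangle=-A.
\end{equation}
We claim that $\eta<0$. The Wronskian $W=\psi'\chi'-\psi''\chi$ satisfies $W'=-\psi\psi'$, so $W=C-\psi^2/2$ for a constant $C$. Integrate $W$ and $W\psi^{-2}$ by parts, using \eqref{ode}, \eqref{pair} and $\chi''-\chi=-\psi(2\chi+1)$:
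\begin{align*}
C-\frac A2&=\int W=-2\int(\psi-\psi^2)\chi=-\eta-A,\\
CB-\frac12&=\int\frac W{\psi^2}=\int\frac{\chi''-\chi}\psi+\int\chi=-\eta-1.
\end{align*}
Eliminating $C$, we find
\[
\eta=-\frac{AB-1}{2(B-1)}<0.
\]
By \eqref{pair}, $\nu:=-\langle\cL\chi,\chi\rangle=-\langle\chi,\psi\rangle>A/2$.

Let $e_0$ be the eigenfunction for $\lambda_0$. By Lemma \ref{lspec}, $\cL$ is nonnegative on $e_0^\perp$, so $\chi\notin e_0^\perp$. Choose $t\in\R$ with $a_0=a-t\chi\perp e_0$. Then
\[
\langle\cL a,a\rangle+\frac{\langle a,\psi\rangle^2}\nu
=\langle\cL a_0,a_0\rangle+\nu\Big(t+\frac{\langle a,\psi\rangle}\nu\Big)^2\ge0.
\]
As $1/\nu<2/A$, the inequality follows. Equality forces in turn $\langle a,\psi\rangle=0$, $t=0$ and $a=a_0\in\R\psi'$.
\end{proof}

\subsection{Orbital stability}

Give $X$ the real Hilbert norm
\[
\|(u,v,w)\|_X^2=\int|u_x|^2+|u|^2+\tfrac12(v_x^2+v^2+w^2),
\]
and put
\[
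\cF=\int|u|^2,\qquad\cE=\int|u_x|^2+\tfrac12(v_x^2+v^2+w^2)-v|u|^2.
\]
By Theorem \ref{t1} with $s=1$, solutions are global and continuous in $X$. They conserve $\cF$ and $\cE$. For smooth data, conservation of $\cE$ follows by differentiation, using $v_t=w_x$ and $w_t=(v-v_{xx}-|u|^2)_x$. It extends to all data in $X$ by continuous dependence.

Let $\Psi=(\psi,\psi,0)$ and $h=(f,g,k)\in X$, with $f=p+iq$. By \eqref{ode},
\begin{gather*}
(\cE+\cF)(\Psi+h)-(\cE+\cF)(\Psi)=Q(h)-\int g|f|^2,\\
Q(h):=\|h\|_X^2-\int\psi\,(|f|^2+2pg).
\end{gather*}
Let $\mathcal Z$ be the real span of $(i\psi,0,0)$ and $(\psi',\psi',0)$. This is the tangent space at $\Psi$ to its orbit under phase rotations and translations.

\begin{lemm}\label{lQ}
If $\langle p,\psi\rangle=0$ and $Q(h)\le0$, then $h\in\mathcal Z$.
\end{lemm}

\begin{proof}
Write $p=a+b$ and $g=a-2b$. Since $\psi''/\psi=1-\psi$,
\[
Q(h)=\tfrac32\langle\cL a,a\rangle+3\int\big(b'^2+b^2+\psi b^2\big)+\int\psi^2\big((q/\psi)'\big)^2+\tfrac12\int k^2.
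\]
The constraint gives $\langle a,\psi\rangle^2=\langle b,\psi\rangle^2\le A\int b^2$. So, by Lemma \ref{lkey},
\[
\tfrac32\langle\cL a,a\rangle+3\int b^2\ge\tfrac32\Big(\langle\cL a,a\rangle+\frac2A\langle a,\psi\rangle^2\Big)\ge0.
\]
All the other terms are nonnegative. Hence $Q(h)\le0$ forces $b=k=0$, $q\in\R\psi$ and $a\in\R\psi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $d(\Theta)$ be the distance from $\Theta\in X$ to the compact orbit of $\Psi$. The functional
\[
\cV(\Theta)=(\cE+\cF)(\Theta)-(\cE+\cF)(\Psi)+|\cF(\Theta)-\cF(\Psi)|
\]
is conserved, continuous, invariant under the symmetries, and zero on the orbit. We claim that there are $c,\rho>0$ such that $\cV\ge cd^2$ wherever $d\le\rho$.

Otherwise there are $\Theta_j$ with $0<d_j:=d(\Theta_j)\to0$ and $\limsup\cV(\Theta_j)/d_j^2\le0$. After applying a symmetry, we may assume that $\Psi$ is a nearest point of the orbit. Then $\Theta_j=\Psi+d_jh_j$ with $\|h_j\|_X=1$ and $h_j\perp\mathcal Z$ in $X$. Writing $h_j=(p_j+iq_j,g_j,k_j)$, we have
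\[
\frac{\cV(\Theta_j)}{d_j^2}=Q(h_j)+\Big|\frac{2\langle p_j,\psi\rangle}{d_j}+\int(p_j^2+q_j^2)\Big|+O(d_j).
\]
Since $Q(h_j)$ is bounded, it follows that $\langle p_j,\psi\rangle\to0$ and $\limsup Q(h_j)\le0$.

Pass to a subsequence with $h_j\rightharpoonup h$. The form $Q-\|\cdot\|_X^2$ is weakly sequentially continuous, by Rellich's theorem. So $h$ satisfies the hypotheses of Lemma \ref{lQ}. It is also orthogonal to $\mathcal Z$, hence $h=0$. But then $Q(h_j)\to1$, a contradiction. This proves the claim.

Given $0<\varepsilon\le\rho$, choose $\delta<\varepsilon/2$ so that $\cV<c\varepsilon^2/4$ on the ball of radius $\delta$ about $\Psi$. Along a solution starting in this ball, $d$ is continuous and, by the claim, never equals $\varepsilon/2$. It therefore stays below $\varepsilon/2$ for all time.
\end{proof}

\end{document}
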